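# Online Pandora's boxes by backward induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esfandiari, Hajiaghayi, Lucier and Mitzenmacher showed that a threshold-based prophet inequality gives the same approximation ratio for the online Pandora's box problem under the same constraints. We prove this by comparing one step of two Bellman recursions. The proof transforms no policy and needs no threshold hypothesis. It also shows that the two online optima are equal. Separately, we give a short proof of their multi-armed prophet inequality, whose original proof uses a false correlation lemma.

## 1. The theorem

We use the model of [EHLM]. There are $n$ independent boxes. Box $i$ has a type $t_i$, a prize $v_i$ and a cost $c_i\ge0$, with a known and arbitrary joint law. Prizes and costs are integrable. Opening a box reveals its prize and its cost. A player who opens a set $S$ and keeps $R\subseteq S$ earns
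$$\sum_{i\in R}v_i-\sum_{i\in S}c_i .$$

Which pairs $(S,R)$ are feasible may depend on the indices and the types. We assume only that a discarded box could have been left closed:

> **(F)** If $(S,R)$ is feasible and $i\in S\setminus R$, then $(S\setminus\{i\},R)$ is feasible.

This assumption is implicit in [EHLM], whose algorithm skips such boxes. Their theorem is false without it (Section 6).

The *online* player meets the boxes in the order $1,\dots,n$. She sees $t_i$ and then skips or opens box $i$. If she opens it, she must at once keep or discard the prize. The *offline* player sees all the types, opens boxes adaptively in any order, and chooses $R$ at the end. Write $\mathrm{ON}(I)$ and $\mathrm{OFF}(I)$ for their optimal expected earnings on an instance $I$. For $\alpha\in[0,1]$, an online algorithm is an *$\alpha$-approximation* if it earns at least $\alpha\,\mathrm{OFF}(I)$ in expectation. When all costs are zero, such a guarantee is a *prophet inequality*.

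Weitzman's reservation price $\sigma_i=\sigma_i(t_i)$ is defined by
$$\mathbb E[(v_i-\sigma_i)^+\mid t_i]=\mathbb E[c_i\mid t_i].$$
As a function of $\sigma_i$, the left side decreases continuously from $\infty$ to $0$. So there is a finite solution when the right side is positive. Otherwise we take $\sigma_i=\infty$. The *capped prize* $w_i=\min(v_i,\sigma_i)$ satisfies
$$w_i\le v_i,\qquad \mathbb E[v_i-w_i\mid t_i]=\mathbb E[c_i\mid t_i].\tag{1}$$
Let $I^*$ be the instance with the same types and constraints as $I$, but with prizes $w_i$ and no costs.

**Theorem 1.** *For every instance $I$,*
$$\mathrm{OFF}(I)\le \mathrm{OFF}(I^*)\qquad\text{and}\qquad \mathrm{ON}(I)=\mathrm{ON}(I^*).$$

Consequently, if any online algorithm is an $\alpha$-approximation on the cost-free instance $I^*$, then
$$\mathrm{ON}(I)=\mathrm{ON}(I^*)\ge\alpha\,\mathrm{OFF}(I^*)\ge\alpha\,\mathrm{OFF}(I).$$
Thus **an $\alpha$-approximation for the prophet problem gives an $\alpha$-approximation for the online Pandora's box problem under the same constraints.** This is the main theorem of [EHLM] (Theorem 5), without its hypothesis that the prophet algorithm is threshold-based.

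## 2. Previous proofs and what is new

Reservation prices are due to Weitzman [W]. We take capped prizes from Kleinberg, Waggoner and Weyl [KWW].

**The original proof.** The proof in [EHLM] uses two lemmas on cost-equivalent instances, then a reduction to an auxiliary "commitment" problem, then a conversion of threshold algorithms to that problem.

**The simplest earlier route.** The shortest route I know starts from Lemma 1 of [KWW], which Singla [S] extends to combinatorial settings. The lemma says that the expected utility of any policy is at most the expected total capped prize it keeps. Equality holds exactly when the policy keeps every opened box with $v_i>\sigma_i$. Deriving the general reduction this way takes three steps:

1. Prove the lemma and its equality case.
2. Simulate the offline optimum inside $I^*$ by resampling the information lost in capping. This step is needed when openings are constrained.
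3. Convert the prophet algorithm into a policy satisfying the equality condition. This is where thresholds are used.

**Related results.** Segev and Singla [SS] prove an equivalence between the two online problems for a single prize and a freely chosen order. Chawla, Christou and Dang [CCD] convert algorithms that make threshold queries, under downward-closed constraints on the kept set.

The one-box identity
$$\max\{r,\ \mathbb E\max(v,r)-c\}=\mathbb E\max(w,r)$$
is standard, and the two cases at the end of our proof are a version of it. See Scully and Doval [SD, Section 3], who also bound the offline optimum by a step-by-step argument, using a submartingale.

**What is new.** We compare value functions instead of policies. The recursions for $I$ and $I^*$ differ only when a box is opened, and one comparison at that move replaces all three steps above. The cap is the only construction we retain. There is no auxiliary problem, resampling, or special class of policies.

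The conclusion is also stronger. It is an exact equality of online optima, with types, random costs, and constraints on both opening and keeping. I know of no earlier statement of it in this generality.

Section 3 is the whole proof. The later sections are not used in it.

## 3. Proof of Theorem 1

Consider either the online or the offline game. A *position* records the types seen, the actions taken, and the prizes $x_i$ seen, which we allow to be arbitrary reals. Past costs are sunk and, by independence, say nothing about other boxes, so we do not record them. Thus $I$ and $I^*$ have the same positions and moves.

Let $V$ and $V^*$ be the optimal values of positions in $I$ and $I^*$, counting all kept prizes but only future costs. The horizon and the action sets are finite, so backward induction computes these values and gives optimal policies:

- A final position is worth $\sum_{i\in R}x_i$, or $-\infty$ if it is infeasible.
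- At a decision we take a maximum, and when types are revealed we take an expectation.
- Opening box $i$ at position $h$ is worth
$$\mathbb E\,V(h,v)-\mathbb E\,c\quad\text{in } I,\qquad\qquad \mathbb E\,V^*(h,w)\quad\text{in } I^*.$$

In the last rule, $(h,x)$ is the position after seeing prize $x$. We have dropped the index $i$, and expectations are conditional on $t_i$. Only this rule differs between $I$ and $I^*$.

**In both games, $V\le V^*$.** Put $f(x)=V^*(h,x)$. Raising a recorded prize by $\delta\ge0$ raises every final payoff by at most $\delta$ and changes nothing else. Hence $f(v)\le f(w)+(v-w)$, and (1) gives
$$\mathbb E f(v)-\mathbb E\,c\ \le\ \mathbb E f(w).\tag{2}$$
So each rule of the recursion preserves $V\le V^*$. In particular, $\mathrm{OFF}(I)\le\mathrm{OFF}(I^*)$.

**In the online game, $V=V^*$.** Let $h$ be a position where the player must skip or open a box. Assume inductively that $V=V^*$ at all later positions.

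Let $s$ be the value after skipping. After opening the box and seeing $x$, let $a$ be the value of discarding it and $b+x$ the value of keeping it. Neither $a$ nor $b$ depends on $x$, and $a\le s$ by (F). Then $f(x)=\max(a,b+x)$ and
$$V(h)=\max\{s,\ \mathbb E f(v)-\mathbb E\,c\},\qquad V^*(h)=\max\{s,\ \mathbb E f(w)\}.$$
If $\sigma=\infty$, these expressions coincide. Otherwise there are two cases.

- If $b+\sigma\ge a$, then $f(x)=b+x$ for all $x\ge\sigma$. So $f(v)=f(w)+(v-w)$, and (2) is an equality.
- If $b+\sigma<a$, then $f(w)=a\le s$. By (2), both maxima equal $s$.

In either case $V(h)=V^*(h)$. The other rules are common to both instances, so $\mathrm{ON}(I)=\mathrm{ON}(I^*)$. ∎

## 4. Using the theorem

**Nonnegative prizes.** Prophet inequalities are usually stated for nonnegative prizes, under constraints that allow any kept prize to be discarded instead. That version suffices for such constraints when $v_i\ge0$.

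Indeed, $w_i<0$ exactly when $\sigma_i<0$, which is visible from the type. Run the prophet algorithm on the prizes $w_i^+$ and discard the boxes with $\sigma_i<0$. This earns the same amount on $I^*$ and keeps a threshold algorithm threshold-based. Replacing $w_i$ by $w_i^+$ can only increase the offline benchmark.

**Running time.** [EHLM] also observe that for threshold algorithms their reduction preserves polynomial time. The same two cases verify this, using essentially their policy.

**Proposition 2.** *Let $A$ be an online algorithm for $I^*$ that keeps an opened prize exactly when it passes a threshold, possibly adaptive or random, chosen before the opening. Given the reservation prices and samplers for the capped prizes conditional on type, one run of $A$ yields an online algorithm for $I$ with the same expected earnings.*

*Proof.* Run $A$, skipping the boxes it skips. Suppose it asks to open a box.

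- If $\sigma=\infty$ or $\sigma$ passes the threshold, open the box, report $w$, and copy the decision of $A$. The box is kept whenever $v>w$. So we earn $v-w-c$ more than $A$ does, which has conditional mean zero by (1).
- Otherwise $A$ will discard whatever it sees. Skip the box and report a fresh sample of $w$ given its type. Both players earn zero.

The reports have the law of $I^*$, and the outcome is feasible by (F). ∎

This conversion never looks ahead. If $A$ works without knowing the arrival order, so does the converted algorithm.

## 5. The multi-armed prophet inequality

The other substantial result of [EHLM] concerns $m$ arms and $J$ rounds. Each round offers one box from each arm. The prizes are independent and nonnegative, and those of arm $k$ have a common law $F_k$. The player may open at most one box per round and keep at most one prize per arm.

Fix any adaptive opening policy for the prophet. Let $M_k$ be the largest prize he sees on arm $k$, with $M_k=0$ if he sees none. He earns $\sum_k M_k$. As in [EHLM], set $\tau_k=\frac12\mathbb E M_k$.

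**Theorem 3** ([EHLM], Theorem 11). *Some online policy that keeps the first opened prize exceeding $\tau_k$ on each arm $k$ earns at least $\frac12\sum_k\mathbb E M_k$ in expectation.*

The original proof copies the prophet's openings and must then control their correlations. We copy only their frequencies, and then use the familiar split into threshold and excess [SC, KW].

*Proof.* Let $n_k$ be the expected number of boxes that the prophet opens on arm $k$, so $\sum_k n_k\le J$. Independently in each round, choose arm $k$ with probability $n_k/J$ and open its box. With the remaining probability, open nothing.

Fix $k$, and let $g=\mathbb E(X-\tau_k)^+$ for $X\sim F_k$. The maximum $M_k$ is at most $\tau_k$ plus the sum of the excesses $(x-\tau_k)^+$ over the prizes $x$ that the prophet sees on this arm. He opens each box before seeing its prize, so
$$2\tau_k=\mathbb E M_k\le\tau_k+n_kg.$$
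Hence $n_kg\ge\tau_k$.

Let $q$ be the probability that we never keep a prize on arm $k$. At the start of each round, we have not yet kept one with probability at least $q$. In that event, the round yields expected excess $(n_k/J)g$ on this arm. Our expected earnings from arm $k$ are therefore at least
$$(1-q)\tau_k+J\cdot q\cdot\frac{n_k}{J}\,g\ \ge\ \tau_k .$$
Sum over $k$. ∎

The best policy with these thresholds does at least as well, which is how [EHLM] state the result.

Now suppose that each arm has an opening cost. Boxes of the same arm have the same reservation price, so Theorem 3 applies to the prizes $w_i^+$. Theorem 1 then gives a $\frac12$-approximation for the multi-armed Pandora's box problem ([EHLM], Corollary 12).

## 6. Three examples

The first example shows that (F) cannot be dropped. The other two show that steps we have removed from the original proofs are false as stated.

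**Condition (F) is needed.** Require that both of two boxes be opened or neither, and allow at most one prize to be kept. Without costs, the classical threshold rule is a $\frac12$-approximation [SC]. Now let $v_1=1$, let $v_2$ be uniform on $\{0,2\}$, and let $c_1=c_2=\frac12$. Then $\mathrm{ON}=0$ and $\mathrm{OFF}=\frac12$, so no positive ratio is possible.

**Commitment can lower the offline optimum.** The proof of Theorem 4 of [EHLM] asserts that the offline optimum equals that of the commitment problem. In that problem, a box showing its largest possible capped prize must be kept.

Take three free boxes, with prizes uniform on $\{0,2\}$, $\{0,3\}$ and $\{0,2\}$. Allow the player to keep either the middle box alone or any subset of the outer boxes. Whichever box is opened first, with positive probability it shows its largest prize but belongs to no best feasible set. So commitment strictly lowers the optimum.

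**The correlation lemma fails.** Lemma 10 of [EHLM] implies that $\mathbb E[QZ]\ge\mathbb E Q\cdot\mathbb E Z$. Here $Z$ indicates that the optimal prophet opens a given arm, and $Q$ indicates that he sees no prize above its threshold.

Take $J=2$, with arm 1 uniform on $\{1,9\}$ and arm 2 always equal to $2$. The optimal prophet opens arm 1, repeats it after a $1$, and switches to arm 2 after a $9$. This earns $8$, whereas starting with arm 2 earns at most $7$. For arm 2 we get $\tau_2=\frac12$, $\mathbb E Z=\frac12$ and $Q=1-Z$. Thus
$$\mathbb E[QZ]=0<\tfrac14=\mathbb E Q\cdot\mathbb E Z.$$

Theorems 1 and 3 show that the reduction and the multi-armed inequality hold nevertheless.
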